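\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{nonum}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf k}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cy}[1]{\bZ_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wH}{\widehat H}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
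\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp rank bounds for actions on $4$-manifolds]{Sharp rank bounds for homologically trivial group actions on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and every integer $n$, we determine the largest $p$-rank of a finite group acting effectively, locally linearly and homologically trivially on a closed, connected, orientable $4$-manifold of Euler characteristic $n$. For $p$ odd and $n\neq 0$ this rank is at most two, as conjectured by Hambleton and Pamuk. The rank never exceeds five. No restriction is placed on the fundamental group or on the singular set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

Let $M$ be a closed, connected, oriented topological $4$-manifold. We call an action of a finite group $G$ on $M$ \emph{admissible} if it is effective, locally linear and \emph{homologically trivial}, that is, if it also induces the identity on $H_*(M;\bZ)$. The subject of this paper is the size of $G$, as measured by the largest $r=\rk_p(G)$ for which $G$ contains $(\cy p)^r$.

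Mann and Su \cite{MS} bounded the $p$-rank of any finite group acting effectively on a closed manifold, in terms of the dimension and the mod $p$ Betti numbers. For smooth actions on a $4$-manifold with $\chi(M)\neq 0$, Mundet i Riera \cite{Mu} found an abelian subgroup of rank at most two whose index is bounded in terms of $M$. For admissible actions one expects bounds that do not grow with the homology. Edmonds \cite{Ed} and McCooey \cite{Mc1} obtained such bounds for simply-connected manifolds: by \cite[Theorem 16]{Mc1}, if $H_1(M;\bZ)=0$ and $b_2(M)\geq 3$, then $G$ is abelian of rank at most two and has a fixed point. Hambleton and Pamuk asked for the maximal rank on an arbitrary $M$, and proposed the following answer.

\begin{conjecture}[{Hambleton--Pamuk \cite[\S 1]{HP}}]
If $G$ acts admissibly on $M$ and $\chi(M)\neq 0$, then $\rk_p(G)\leq 2$ for every odd prime $p$.
\end{conjecture}

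They left open what should hold at the prime $2$, where $(\cy 2)^4$ acts on $S^4$. Their rank theorem concerns \emph{pseudofree} actions, in which only finitely many points have non-trivial isotropy.

\begin{nonum}[{Hambleton--Pamuk \cite[Theorem B]{HP}}]
For a pseudofree admissible action with $\chi(M)\neq 0$, the $p$-rank is at most $1$ if $p\geq 5$, and at most $2$ if $p\leq 3$.
\end{nonum}

We prove the conjecture, and find the exact bound for every prime and every value of the Euler characteristic.

\begin{thma}
Suppose that a finite group $G$ acts admissibly on $M$, and let $\chi=\chi(M)$. For $p$ odd,
$$\rk_p(G)\leq\begin{cases}
4&\text{if }\chi=0,\\
2&\text{if }\chi\geq 2,\\
1&\text{if }\chi=1\text{ or }\chi<0,
\end{cases}$$
and at the prime $2$,
$$\rk_2(G)\leq\begin{cases}
5&\text{if }\chi=0,\\
4&\text{if }\chi=2\text{ or }\chi=4,\\
3&\text{if }\chi\text{ is negative and even},\\
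2&\text{if }\chi\text{ is odd or }\chi>4.
\end{cases}$$
For every prime and every integer $\chi$, the bound is attained by a smooth admissible action on a manifold of Euler characteristic $\chi$.
\end{thma}

One step in the proof is a fixed point theorem. It extends a result of Edmonds \cite[Proposition 6.1]{Ed} for simply-connected manifolds.

\begin{thmb}
Suppose that $G=(\cy p)^r$ acts admissibly on $M$, with $\chi(M)\neq 0$. Then $G$ has a fixed point, unless
\begin{enumerate}
\item $p=2$, and $\chi(M)$ is even and at most $4$; or
\item $G=\cy 3\times\cy 3$, $\chi(M)=3$, and the action is pseudofree.
\end{enumerate}
\end{thmb}

All the exceptional values of $\chi(M)$ occur (Example \ref{ex:nofix}). For pseudofree actions we recover the theorem of Hambleton and Pamuk in a sharper form.

\begin{corc}
If a finite group $G$ acts admissibly and pseudofreely on $M$, and $\chi(M)\neq 0$, then $\rk_p(G)\leq 1$ unless $(p,\chi(M))$ is $(2,4)$ or $(3,3)$. In these two cases $\rk_p(G)\leq 2$.
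\end{corc}

The pseudofree case is also studied in Mishra's thesis \cite{Mi}, which should be compared with this corollary.

\begin{remark}
Theorem A is sharp over the class of manifolds with a given Euler characteristic. An individual manifold may have less symmetry, and we do not classify the non-abelian groups that can act.
\end{remark}

Our first method is to let $G$ act on the Borel spectral sequence of a central subgroup $K$ of order $p$, and so obtain information about the $G$-module $H^*(M^K;\mathbb F_p)$. This idea comes from Assadi \cite{As} and McCooey \cite[\S 4]{Mc2}. McCooey's argument assumes that $H_1(M)$ is torsion-free, and relies on a collapse statement that was disproved in \cite[\S 7]{HP}. We use only the filtration of the limit and a non-degenerate pairing on it, so both torsion and non-zero differentials are allowed.

The second method, needed for $p=2$, is to show that small multiples of cohomology classes come from the orbit space. It adapts Browder's exponent argument for free actions \cite{Bro}.

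The paper is organized as follows. Section \ref{sec:two} collects the background, and Section \ref{sec:three} contains the results on $M^K$. Theorem B, Corollary C and the conjecture are proved in Section \ref{sec:four}. The remaining bounds of Theorem A are established in Sections \ref{sec:five} and \ref{sec:six}, and the examples in Section \ref{sec:seven} show that they are attained.

\section{The Borel spectral sequence}\label{sec:two}

\noindent\textbf{Assumption}: \emph{In Sections \ref{sec:two}--\ref{sec:six}, the group $G=(\cy p)^r$, $r\geq 1$, acts admissibly on $M$, and $K$ denotes a subgroup of order $p$. Coefficients are integral unless $\bk:=\mathbb F_p$ or another group is indicated.}

\medskip
Since subgroups also act admissibly, this involves no loss of generality. The group $G$ preserves the orientation. It acts trivially on $H^*(M)$ by Poincar\'e duality, and on $H^1(M;\Lambda)=\Hom(H_1(M),\Lambda)$ for every abelian group $\Lambda$. We write $M_G=M\times_GEG$ and $H^*_G(M)=H^*(M_G)$. The Borel spectral sequence is the multiplicative spectral sequence
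$$E_2^{i,l}=H^i(G;H^l(M))\Longrightarrow H_G^{i+l}(M).$$
We will use the following standard facts (see \cite{Bo}, \cite{Bre}, \cite[Ch.~III]{tD} and \cite{Ed}).

\begin{itemize}
\item[(F1)] Each isotropy group embeds in $SO(4)$, so it has rank at most $2$ for $p$ odd and at most $3$ for $p=2$. The isotropy groups of a pseudofree action have rank at most $1$. The set $M^K$ is a finite disjoint union of points and closed surfaces, which are orientable if $p$ is odd. The subgroup fixing one of these surfaces pointwise embeds in $SO(2)$, and therefore equals $K$.
\item[(F2)] By the Lefschetz formula, $\chi(M^K)=\chi(M)$. An integer dividing the cardinality of every $G$-orbit also divides $\chi(M)$.
\item[(F3)] The maps $H^n_K(M,M-M^K)\to H^n_K(M)\to H^n_K(M^K)$ are isomorphisms for $n>5$.
\item[(F4)] If $M^G=\emptyset$, then the product of the non-zero elements of $H^2(G)$ acts nilpotently on $H^*_G(M)$.
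\item[(F5)] If $\Lambda$ is a trivial $G$-module, then $p\cdot H^i(G;\Lambda)=0$ for $i>0$.
\end{itemize}

There is also the Leray spectral sequence of the map $M_G\to M/G$,
$$H^i(M/G;\cH^j)\Longrightarrow H_G^{i+j}(M),$$
in which the sheaf $\cH^j$ has stalk $H^j(G_y)$ at the orbit of $y$ (see \cite{Qu}). For a finite group $Q$ acting on a surface $S$, the version with coefficients in $\bk$ gives an exact sequence
\begin{equation}\label{eq:leray}
0\to H^1(S/Q;\bk)\to H^1_Q(S;\bk)\to H^0(S/Q;\cH^1_\bk),
\end{equation}
where $\cH^1_\bk$ has stalks $H^1(Q_y;\bk)$.

We say that a class in $H^*(M)$ \emph{descends} if it is pulled back from $M/G$.

\begin{lemma}\label{lem:descent}
If $c\in H^4(M)$ descends, then $|G|$ divides $\la c,[M]\ra$. Moreover, if $c\in H^n(M)$ is the restriction of $\tilde c\in H^n_G(M)$, then the following hold.
\begin{enumerate}
\item If $n=1$, then $c$ descends.
\item If $n=2$, and $\tilde c$ restricts to zero in $H^2_K(y)$ for every $K$ and every $y\in M^K$, then $c$ descends.
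\item If $n=3$, then $p^2c$ descends.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset M$ be the union of the free orbits. Its complement has dimension at most two, so $H^4_c(U/G)\to H^4(M/G)$ is onto. The first assertion follows because $U\to U/G$ is a $|G|$-fold covering of connected oriented manifolds.

In the Leray spectral sequence, $\cH^0=\bZ$ and $\cH^1=0$, while $\cH^2$ and $\cH^3$ are annihilated by $p$. This gives (1) and (3). For (2), the group $H^2(G_y)=\Hom(G_y,\bQ/\bZ)$ is detected on subgroups of order $p$, so the image of $\tilde c$ in $H^0(M/G;\cH^2)$ is zero.
\end{proof}

\begin{corollary}[Browder \cite{Bro}]\label{cor:free}
If the action is free, then $r\leq 4$.
\end{corollary}

\begin{proof}
The four differentials leaving $E^{0,4}$ take values in groups annihilated by $p$. Hence $p^4H^4(M)$ lies in the image of $H^4_G(M)=H^4(M/G)$, and $|G|$ divides $p^4$.
\end{proof}

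\section{The fixed set of a cyclic subgroup}\label{sec:three}

Fix a subgroup $K$ with $F:=M^K\neq\emptyset$, and a generator $u\in H^2(K)$. Write $\wH^*_K(-)=H^*_K(-)[u^{-1}]$. Using $u$ to identify degrees of equal parity, we regard
$$A=A^0\oplus A^1,\qquad A^n=\wH^n_K(M),$$
as a ring graded modulo two. The group $G$ acts on $M_K$ by maps covering the identity of $BK$. It therefore acts on $A$ and on the Borel spectral sequence of $K$. Let $I\subset\bk[G]$ be the augmentation ideal. We will compare two descriptions of $A$.

First, there is an equivariant isomorphism of rings $A\cong H^*(F;\bk)$, with
\begin{equation}\label{eq:A}
A^0\cong H^0(F;\bk)\oplus H^2(F;\bk),\qquad A^1\cong H^1(F;\bk).
\end{equation}
To see this, use (F3) to replace $M$ by $F$. Since $\wH^*_K(F)$ is annihilated by $p$, reduction mod $p$ identifies it with the image of the Bockstein in $H^*(F;\bk)\otimes H^*(K;\bk)[u^{-1}]$. For $p$ odd, this image is $H^*(F;\bk)[u^{\pm1}]$ because $F$ is orientable. For $p=2$, the class $u$ reduces to $t^2$ with $|t|=1$, and the image is spanned over $\bk[u^{\pm1}]$ by the elements $a+t^{-1}Sq^1a$ with $a\in H^*(F;\bk)$. The map $a\mapsto a+t^{-1}Sq^1a$ is multiplicative because $\dim F\leq 2$, and gives the required isomorphism.

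Second, $A$ is the limit of the localized Borel spectral sequence, in which
$$E_2^{i,l}=\wH^i(K;H^l(M))=\begin{cases}H^l(M)\otimes\bk& i\text{ even},\\ \{c\in H^l(M): pc=0\}& i\text{ odd}.\end{cases}$$
Let $A^n_0\subset A^n_1\subset\dots\subset A^n_4=A^n$ be the filtration with $A^n_l/A^n_{l-1}=E_\infty^{n-l,l}$. The group $G$ acts trivially on these quotients. Since $H^1(M)$ and $H^4(M)$ are torsion-free, we have $A^0_1=A^0_0=\bk\cdot 1$ and $A^1_3=A^1$. It follows that
\begin{equation}\label{eq:filt}
I^2A^0_3\subset\bk\cdot1,\qquad I^4A^0=0,\qquad IA^1\subset A^1_2.
\end{equation}
No differential enters the top row, so there is a $G$-invariant linear form
$$\varepsilon\colon A^0\to E_\infty^{-4,4}\subset H^4(M)\otimes\bk=\bk$$
with kernel $A^0_3$. On a class coming from $H^4_K(M)$, it is given by restricting to $M$ and evaluating mod $p$ on $[M]$.

For each component $C$ of $F$, let $1_C\in A^0$ be its characteristic function, and let $\mu_C\in A^0$ be a generator of $H^{\dim C}(C;\bk)$.

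\begin{lemma}\label{lem:form}
We have $\varepsilon(\mu_C)\neq0$ for every $C$. Consequently $\la a,b\ra:=\varepsilon(ab)$ is a non-degenerate $G$-invariant form on each of $A^0$ and $A^1$, for which the summands belonging to different components are orthogonal.
\end{lemma}

\begin{proof}
Choose $x\in C$. The spectral sequence of the pair $(M,M-x)$ has only one row, and $H^4(M,M-x)\to H^4(M)$ is an isomorphism. A generator of $H^4_K(M,M-x)$ therefore maps to an element $a\in A^0$ with $\varepsilon(a)\neq0$. This element vanishes on $F-x$, so it is a multiple of $\mu_C$. The remaining statements follow from Poincar\'e duality in each $H^*(C;\bk)$.
\end{proof}

\begin{proposition}\label{prop:odd}
\mbox{}
\begin{enumerate}
\item $I^2H^1(F;\bk)=0$.
\item If $F'$ is a union of components of $F$, then the restriction map $H^1(M;\bk)\to H^1(F';\bk)$ has rank at least $\frac12\dim H^1(F';\bk)$.
\end{enumerate}
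\end{proposition}

\begin{proof}
We first show that the form vanishes identically on $A^1_2$. For $a,b\in A^1_2$, the value $\varepsilon(ab)$ is the product of representatives under the pairing
$$\wH^{-1}(K;H^2(M))\times\wH^{-1}(K;H^2(M))\to\wH^{-2}(K;H^4(M)).$$
Every element of $\wH^{-1}(K;H^2(M))$ comes from $\wH^{-1}(K;\Tors H^2(M))$. The cup product of two torsion classes is zero in $H^4(M)=\bZ$, so this pairing is zero.

For $g,h\in G$ and $a,b\in A^1$, it now follows from \eqref{eq:filt} that
$$\la (g-1)(h-1)a,b\ra=\la (h-1)a,(g^{-1}-1)b\ra=0.$$
This proves (1).

For (2), observe that the isomorphism $\wH^*_K(M,M-F)\to\wH^*_K(F)$ of (F3) respects the decomposition by components. Hence $\wH^1_K(M,M-F')$ maps isomorphically onto the summand $V=H^1(F';\bk)$ of $A^1$. By duality, $H^l(M,M-F')\cong H_{4-l}(F')$. This is a trivial $K$-module, and it is torsion-free for $l\neq3$. Thus the only term of total degree one in the localized spectral sequence of the pair is $E_2^{-2,3}=H_1(F';\bk)$, and the map
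$$V=E_\infty^{-2,3}(M,M-F')\longrightarrow E_\infty^{-2,3}(M)=A^1/A^1_2$$
is induced on subquotients by $H_1(F';\bk)\to H_1(M;\bk)$.

If $\rho$ is the rank of the latter map, then $V\cap A^1_2$ has codimension at most $\rho$ in $V$. This subspace is totally isotropic and $V$ is non-degenerate, so $\rho\geq\frac12\dim V$. Dualizing gives (2).
\end{proof}

The even part of $A$ controls the action on the set of components.

\begin{proposition}\label{prop:even}
Let $H\leq G$ have order $p$ if $p$ is odd, and order $4$ if $p=2$. Suppose that $H$ has a free orbit on $\pi_0(F)$. Then $p\leq 3$, the group $H$ acts freely on $\pi_0(F)$, every component of $F$ is a point or a sphere, and $\chi(M)$ equals $|H|$ or $2|H|$.
\end{proposition}

\begin{proof}
Let $\nu=\sum_{h\in H}h\in\bk[G]$. In terms of generators of $H$, we have $\nu=(h-1)^{p-1}$ for $p$ odd, and $\nu=(h_1-1)(h_2-1)$ for $p=2$. In both cases $\nu\in I^2$. Let $C$ be a component in a free orbit. Then $\nu\mu_C\neq0$, and $I^4A^0=0$ forces $p\leq3$.

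Suppose that a component $C'$ has non-trivial stabilizer in $H$, so that $\nu\mu_{C'}=0$. By Lemma \ref{lem:form}, there is a scalar $s$ such that $a=\mu_C+s\mu_{C'}$ lies in $\ker\varepsilon=A^0_3$. Then $\nu a=\nu\mu_C$ is non-zero and vanishes on $C'$. This is impossible, since $\nu a\in\bk\cdot1$ by \eqref{eq:filt}.

Hence $H$ permutes the components freely, and $A^0$ and $A^1$ are free $\bk[H]$-modules. Proposition \ref{prop:odd} gives $\nu A^1=0$, so $H^1(F;\bk)=A^1=0$. Finally, $A^0_3$ has codimension one in $A^0$ and $\dim\nu A^0_3\leq1$. Therefore $\dim\nu A^0$ is $1$ or $2$, and
$$\chi(M)=\chi(F)=\dim A^0=|H|\cdot\dim\nu A^0$$
has one of the stated values.
\end{proof}

\section{The proof of Theorem B}\label{sec:four}

We begin with large Euler characteristic. As in \cite[Proposition 6.1]{Ed} and \cite[\S4]{Mc2}, the aim is to express a top class as a product of permanent cycles. Working over a field of fractions allows us to do this by a dimension count.

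\begin{proposition}\label{prop:large}
Suppose that $p=2$ or $r=2$. If $\chi(M)>4$, then $M^G\neq\emptyset$.
\end{proposition}

\begin{proof}
For $p=2$, the positive-degree part of $H^*(G)$ embeds in the polynomial ring $H^*(G;\bk)$. For $p$ odd and $r=2$, it agrees with the positive-degree part of the tensor product of $\bk[u_1,u_2]$, where $|u_i|=2$, with an exterior algebra on one class of degree three (see \cite{Le}). In either case the set $\cS$ of non-zero homogeneous elements of positive even degree is closed under multiplication. The degree zero part $\bK$ of $\cS^{-1}H^*(G)$ is a field, and every homogeneous part of $\cS^{-1}H^*(G)$ has dimension at most one over $\bK$.

Localize the Borel spectral sequence of $G$ at $\cS$, and write $b_i=b_i(M)$. If $Z\subset H^2(M)$ is a complement to the torsion subgroup, then $Z\otimes\bK$ is a subspace of $E_2^{0,2}$ of dimension $b_2$. We have $\dim_\bK E_2^{2,1}=b_1$ and $\dim_\bK E_2^{3,0}\leq1$. The permanent cycles in $Z\otimes\bK$ therefore form a subspace of dimension at least $b_2-b_1-1$. This exceeds $b_2/2$, because $2-2b_1+b_2>4$.

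The product on $Z\otimes\bK$ with values in $E_2^{0,4}=\bK$ is obtained from the unimodular intersection form by extending scalars. Hence two permanent cycles have a non-zero product. It lies in the top row and so survives to $E_\infty$. Thus $\cS^{-1}H^*_G(M)\neq0$, and $M^G\neq\emptyset$ by (F4).
\end{proof}

\begin{lemma}\label{lem:surface}
Let $p$ be odd, let $S$ be a surface component of $M^K$, and let $g\in G-K$ preserve $S$. If $g$ has a fixed point on $S$, then $S/\la g\ra$ is a sphere. Otherwise $S$ is a torus.
\end{lemma}

\begin{proof}
By (F1), the map $\pi\colon S\to B=S/\la g\ra$ is a $p$-fold branched covering of oriented surfaces. The transfer $\tr\colon H^1(S;\bk)\to H^1(B;\bk)$ is adjoint to $\pi^*$ for the cup product forms, so its image is $(\ker\pi^*)^\perp$. By Proposition \ref{prop:odd},
$$\pi^*\circ\tr=1+g+\dots+g^{p-1}=(g-1)^{p-1}=0.$$
Thus $(\ker\pi^*)^\perp\subset\ker\pi^*$, and the genus of $B$ is at most $\dim\ker\pi^*$.

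If $g$ has a fixed point, then $\pi$ is surjective on fundamental groups and $\ker\pi^*=0$. Otherwise $\pi$ is a connected cyclic covering and $\dim\ker\pi^*=1$. Then $B$ is a torus, and so is $S$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $p$ be odd and $M^K\neq\emptyset$.
\begin{enumerate}
\item If $G$ does not preserve every component of $M^K$, then $p=3$, $\chi(M)=3$, $M^G=\emptyset$, and $M^K$ consists of three points.
\item Every $G$-invariant component of $M^K$ other than a torus meets $M^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h\in G$ moves a component, and apply Proposition \ref{prop:even} to $H=\la h\ra$. We find that $p=3$, that $\chi(M)\in\{3,6\}$, and that $K\times H$ has no fixed point. Proposition \ref{prop:large} for $K\times H$ excludes $\chi(M)=6$. Since $M^K$ consists of freely permuted points and spheres, and has Euler characteristic $3$, it consists of three points.

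For (2), we may assume that the component is a surface $S$ and that $G\neq K$. By Lemma \ref{lem:surface}, every non-trivial element of $G/K$ has a fixed point on $S$, and fixes no non-zero vector in $H^1(S;\mathbb C)$. This settles the case where $G/K$ is cyclic. If $G/K$ is not cyclic, each of its irreducible complex characters has a non-trivial kernel, so $H^1(S;\mathbb C)=0$. Then $\chi(S)=2$ is prime to $p$, and $G$ has a fixed point on $S$.
\end{proof}

\begin{proof}[The proof of Theorem B]
For $p=2$, there is a fixed point by (F2) if $\chi(M)$ is odd, and by Proposition \ref{prop:large} if $\chi(M)>4$.

Suppose that $p$ is odd and $M^G=\emptyset$. Every $M^K$ has non-zero Euler characteristic, so it has a component that is not a torus. By Lemma \ref{lem:dichotomy} this component is not invariant, and hence $p=3$, $\chi(M)=3$ and $M^K$ consists of three points. This holds for all $K$, so the action is pseudofree. By (F1), the non-trivial group $G/K$ acts freely on the three points of $M^K$. Therefore $r=2$.
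\end{proof}

Together with (F1), this proves the conjecture.

\begin{corollary}\label{cor:conj}
If $p$ is odd and $\chi(M)\neq0$, then $r\leq2$.
\end{corollary}

\begin{proof}[The proof of Corollary C]
Suppose that $G=(\cy p)^r$ acts pseudofreely and $r\geq2$. Then $\chi(M)=|M^K|>0$, and $M^G=\emptyset$ by (F1). For $p$ odd the result follows from Theorem B.

For $p=2$, Theorem B gives $\chi(M)\leq4$. Each $M^K$ consists of $n=\chi(M)/2^{r-1}$ orbits, so $r\leq3$. Delete an invariant union of small balls about the singular points, and divide by $G$. We obtain a compact manifold $X$ with a map to $BG$, whose boundary consists of $n$ copies of $\RP^3$ for each $K$.

Let $t_1,\dots,t_r$ be a basis of $H^1(G;\bk)$. Put $f=t_1^2t_2$ if $r=2$, and $f=t_1t_2t_3$ if $r=3$. This class restricts non-trivially to exactly one $K$, so $0=\la f,[\partial X]\ra=n$ in $\bk$. Hence $2^r$ divides $\chi(M)$, which forces $r=2$ and $\chi(M)=4$.
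\end{proof}

\section{The proof of Theorem A for odd primes}\label{sec:five}

In this section $p$ is odd. Corollary \ref{cor:conj} and the next two propositions give the upper bounds in Theorem A.

\begin{proposition}
If $\chi(M)=0$, then $r\leq4$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:free} and (F1), we may assume that $M^G=\emptyset$ and that some $M^K$ is non-empty. Lemma \ref{lem:dichotomy} shows that each component $S$ of $M^K$ is an invariant torus, on which $G/K$ acts effectively. The image of $G/K$ in $SL(H_1(S))=SL_2(\bZ)$ is cyclic. The kernel acts freely on $S$ by the Lefschetz formula, so it has rank at most two. Hence $r-1\leq3$.
\end{proof}

\begin{proposition}
If $r=2$ and $\chi(M)\neq0$, then $\chi(M)\geq2$.
\end{proposition}

\begin{proof}
By Theorem B we may assume that there is a point $x_0\in M^G$. By Lemma \ref{lem:dichotomy}, $G$ preserves every component of every $M^K$. Let $P_K$ be the union of those components of $M^K$ that meet $M^G$. By Lemma \ref{lem:surface}, the other components are tori on which $G/K$ acts freely, and every surface $S\subset P_K$ has quotient a sphere.

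If such a surface $S$ has genus $g_S$, the Riemann--Hurwitz formula gives $|S\cap M^G|=\chi(S)+2pg_S/(p-1)$. Summing over the components, we obtain
$$|M^G|=\chi(M)+\frac{2p}{p-1}\,b,\qquad b=\tfrac12\dim H^1(P_K;\bk).$$
In particular, $b$ is independent of $K$.

Write $G=K\times K'$, and use the notation of Section \ref{sec:three} for $F=M^K$. If $\tau$ is the number of tori in $F-P_K$, then
$$\dim A^0=\chi(F)+\dim H^1(F;\bk)=\chi(M)+2b+2\tau.$$
By Lemma \ref{lem:form}, it suffices to find a totally isotropic subspace of $A^0$ of dimension at least $1+b+\tau$.

\medskip\noindent\textbf{Torsion classes}. Let $\beta$ be the integral Bockstein, and choose $t\in H^1(K;\bk)$ with $\beta t=u$. A class $\xi\in H^1_K(M;\bk)$ defines a locally constant function $w_\xi\colon F\to\bk$ by $\xi|_y=w_\xi(y)t$. Let $W\subset H^0(F;\bk)$ be the space of these functions. It contains the constants. Since $H^2(F)$ is torsion-free, $w_\xi$ is the image of $\beta\xi$ in $A^0$. A product $\beta\xi\cdot\beta\xi'$ is a torsion class, and so restricts to zero in $H^4(M)$. Hence $W$ is totally isotropic.

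We claim that the restriction of $W$ to $M^G$ has dimension at least $1+b$. The classes with $w_\xi(x_0)=0$ form the subspace $H^1_K(M,x_0;\bk)\cong H^1(M;\bk)$. Suppose that $w_\xi$ vanishes on all of $M^G$. For each surface $S'\subset P_{K'}$, the quotient $S'/K$ is a sphere and $(S')^K\subset M^G$. Thus $\xi$ restricts to zero on $S'$, by \eqref{eq:leray}. It follows that the rank of $\xi\mapsto w_\xi|_{M^G}$ on $H^1_K(M,x_0;\bk)$ is at least the rank of $H^1(M;\bk)\to H^1(P_{K'};\bk)$. By Proposition \ref{prop:odd} for $K'$, this is at least $b$. Including the constants proves the claim.

\medskip\noindent\textbf{The tori}. Let $S$ be a torus in $F-P_K$. Since $H^l(M,M-S)=0$ for $l<2$, the Thom class of $S$ lifts to $H^2_G(M,M-S)$. Let $v\in H^2_G(M)$ be its image. It vanishes on $F-S$, and we consider its restriction to $H^2_K(S)=H^2(K)\oplus H^2(S)$. The first component is the Euler class of the normal representation of $K$, which is non-zero. The second is divisible by $p$, because it comes from $H^2_{K'}(S)=H^2(S/K')$.

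The image of $v$ in $A^0$ is therefore a non-zero multiple of $1_S$. It lies in $A^0_2$ because $v$ has degree two, so $\varepsilon(1_S)=0$. Consequently $1_S$ is orthogonal to every locally constant function on $F$.

\medskip
The span of $W$ and these $\tau$ functions $1_S$ is now totally isotropic. Since the functions $1_S$ vanish on $M^G$, its dimension is at least $1+b+\tau$.
\end{proof}

\section{The proof of Theorem A for the prime two}\label{sec:six}

In this section $p=2$. We first give two applications of Lemma \ref{lem:descent}.

\begin{proposition}\label{prop:btwo}
If $b_2(M)>0$, then every isotropy group has rank at most two.
\end{proposition}

\begin{proof}
Passing to a subgroup, suppose that $G$ has order $8$ and fixes a point $x$. In the Borel spectral sequence of $(M,x)$ the bottom row is zero, and $E_2^{1,1}=\Hom(G,H^1(M))=0$. We obtain an exact sequence
$$0\to H^2_G(M,x)\to H^2(M)\xrightarrow{d_2}H^2(G;H^1(M)),$$
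and similarly for each $K$. For $c\in H^2(M)$, it follows from (F5) that $2c$ lifts to a class $\tilde c\in H^2_G(M,x)$.

Let $\tr\colon H^2(M,x)\to H^2_K(M,x)$ be the transfer. Since $K$ acts trivially on $H^2(M,x)=H^2(M)$, the class $\tr(c)$ also lifts $2c$. By uniqueness, it is the restriction of $\tilde c$ to $K$. For $y\in M^K$, the image of $\tilde c$ in $H^2_K(y)$ is therefore $\tr(c|_y)=0$.

By Lemma \ref{lem:descent}, $2c$ descends for every $c$, and so $8$ divides $4\la cc',[M]\ra$ for all $c,c'\in H^2(M)$. This contradicts the unimodularity of the intersection form.
\end{proof}

\begin{lemma}\label{lem:detect}
If $\chi(M)\neq0$, then $H^2(G;\bk)\to H^2_G(M;\bk)$ is injective, and so is $H^n(G)\to H^n_G(M)$ for $n=2,4$. In particular, every class in $H^1(M)$ or $H^1(M;\bk)$ has an equivariant lift.
\end{lemma}

\begin{proof}
Every $K$ has a fixed point, so an element of one of the kernels restricts to zero on every $K$. In $H^*(G;\bk)=\bk[t_1,\dots,t_r]$, a homogeneous polynomial with this property vanishes as a function on $G$. The quadratic monomials define linearly independent functions.

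For $n>0$, reduction mod $2$ identifies $H^n(G)$ with the image of $Sq^1$ in $H^n(G;\bk)$. This settles $n=2$. For $n=4$, the image is spanned by
$$t_i^4,\qquad t_i^2t_j^2\quad(i<j),\qquad t_it_jt_k(t_i+t_j+t_k)\quad(i<j<k).$$
These define the functions $t_i$, $t_it_j$ and $t_it_jt_k$, which are again linearly independent. The last statement follows because the image of $d_2\colon E_2^{0,1}\to E_2^{2,0}$ lies in the kernel in degree two.
\end{proof}

\begin{proposition}\label{prop:bzero}
If $\chi(M)<0$ and $b_2(M)=0$, then $r\leq3$.
\end{proposition}

\begin{proof}
Since $b_1(M)>0$, there are classes $\alpha\in H^1(M)$ and $\gamma\in H^3(M)$ with $\la\alpha\gamma,[M]\ra=1$. By Lemmas \ref{lem:detect} and \ref{lem:descent}, the class $\alpha$ descends. We will show that $2\gamma$ lifts to $H^3_G(M)$. Lemma \ref{lem:descent} then shows that $8\gamma$ descends, and that $|G|$ divides $8$.

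Let $C$ be the singular cochain complex of $M$, so that $H^*_G(M)$ is the hypercohomology $\bH^*(G;C)$. Let $\bar C$ be the quotient of $C$ by the constant $0$-cochains, and consider the subcomplex
$$D=(\bar C^0\to C^1\to Z^2)\subset\bar C,$$
where $Z^2$ is the group of $2$-cocycles. The cohomology of $D$ consists of $H^1(M)$ and $H^2(M)$, and that of $\bar C/D$ consists of $H^3(M)$ and $H^4(M)$. There is therefore an exact sequence
\begin{equation}\label{eq:obs}
\bH^3(G;\bar C)\to H^3(M)\to\bH^4(G;D).
\end{equation}

The complex $D$ is torsion-free, $H^1(D)$ is torsion-free, and $H^2(D)$ is finite. By the universal coefficient theorem, $D\otimes\bQ/\bZ$ has cohomology only in degree one, where it is naturally isomorphic to $H^1(M;\bQ/\bZ)$. Moreover, $\bH^n(G;D\otimes\bQ)=0$ for $n\neq1$. Hence
$$\bH^4(G;D)\cong\bH^3(G;D\otimes\bQ/\bZ)\cong H^2(G;H^1(M;\bQ/\bZ)).$$
The coefficient module is trivial, so this group is annihilated by $2$. By \eqref{eq:obs}, $2\gamma$ lifts to $\bH^3(G;\bar C)$. It lifts further to $H^3_G(M)$, because the last map in the exact sequence
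$$H^3_G(M)\to\bH^3(G;\bar C)\to H^4(G)\to H^4_G(M)$$
is injective by Lemma \ref{lem:detect}.
\end{proof}

In the remaining cases the isotropy groups are small relative to $G$, and we can use the fixed surfaces.

\begin{lemma}\label{lem:mirror}
Suppose that $\chi(M)\leq0$, and that every isotropy group has rank at most $r-2$. Let $S$ be a component of some $M^K$. Write its stabilizer as $K\times Q$, and let $q$ be the rank of $Q$. Then $S$ is a surface, $r-2\leq q\leq r-1$, and $\chi(S)=-2^qe$ for an integer $e$. If $e\geq0$, then
\begin{enumerate}
\item $\dim H^1_Q(S;\bk)\leq2e+3$;
\item the image $L$ of $H^1(M;\bk)\to H^1(S;\bk)$ has dimension at least $2^{r-2}e+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a $G$-orbit of components of the fixed set of an involution had at least four elements, some subgroup of order four would act freely on it. Proposition \ref{prop:even} would then give $\chi(M)>0$. Hence all these orbits have at most two elements. This gives the bounds on $q$. It also shows that no involution in $G$ has an isolated fixed point, since such a point would have isotropy of rank at least $r-1$. In particular, $S$ is a surface.

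Suppose that $g\in Q$ fixes $y\in S$ and acts by $-1$ on the plane of $S$ in a linear chart at $y$. Since $g$ preserves the orientation of $M$, it acts by $\pm1$ on the normal plane. Then $y$ is an isolated fixed point of an element of $gK$, which is impossible. Thus every non-trivial isotropy group of $Q$ on $S$ is generated by a single reflection. The quotient $B=S/Q$ is a compact surface, whose $m\geq0$ boundary circles form the image of the singular set. It follows that $\chi(S)=2^q\chi(B)$, so $e=-\chi(B)$.

By \eqref{eq:leray}, $\dim H^1_Q(S;\bk)\leq\dim H^1(B;\bk)+m$. If $m=0$, the right-hand side is $e+2$. If $m>0$, then $\dim H^1(B;\bk)=e+1$ and $m\leq e+2$. This proves (1).

The union $F'$ of the translates of $S$ has Euler characteristic $-2^{r-1}e$, so $\dim H^1(F';\bk)\geq2^{r-1}e+2$. The image of $H^1(M;\bk)$ in $H^1(F';\bk)$ consists of $G$-invariant classes, and therefore restricts injectively to $S$. Now (2) follows from Proposition \ref{prop:odd}.
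\end{proof}

\begin{proof}[The proof of the upper bounds in Theorem A for $p=2$]
There are four cases. In the last two we combine Lemma \ref{lem:mirror} with the exact sequence
\begin{equation}\label{eq:five}
0\to H^1(Q;\bk)\to H^1_Q(S;\bk)\to H^1(S;\bk)^Q\to H^2(Q;\bk)
\end{equation}
from the Borel spectral sequence of $S$.

\medskip\noindent\textbf{The case $\chi(M)$ odd or $\chi(M)>4$}. Here $b_2(M)>0$, and $G$ has a fixed point by Theorem B. Proposition \ref{prop:btwo} gives $r\leq2$.

\medskip\noindent\textbf{The case $\chi(M)=2$ or $4$}. By (F2), some orbit has at most $\chi(M)$ points. If $\chi(M)=2$, its isotropy group has rank at most three by (F1). If $\chi(M)=4$, then $b_2(M)>0$, and the isotropy group has rank at most two by Proposition \ref{prop:btwo}. In both cases $r\leq4$.

\medskip\noindent\textbf{The case $\chi(M)<0$}. It suffices to exclude $r=4$. By Proposition \ref{prop:bzero} we would have $b_2(M)>0$, so Proposition \ref{prop:btwo} allows us to apply Lemma \ref{lem:mirror}. Choose a component $S$ of some $M^K$ with $\chi(S)<0$. Then $e\geq1$ and $q\geq2$. By Lemma \ref{lem:detect}, $L$ lies in the image of $H^1_Q(S;\bk)$. Hence \eqref{eq:five} gives
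$$4e+1\leq\dim L\leq2e+3-q\leq2e+1,$$
a contradiction.

\medskip\noindent\textbf{The case $\chi(M)=0$}. It suffices to exclude $r=6$. By Corollary \ref{cor:free}, some $M^K$ has a component $S$. By (F1), Lemma \ref{lem:mirror} applies, with $q=4$ or $5$. Since $-2^qe=\chi(S)\leq2$, we have $e\geq0$. The injection in \eqref{eq:five} gives $q\leq2e+3$, so in fact $e\geq1$. Finally $L\subset H^1(S;\bk)^Q$, and therefore
$$16e+1\leq\dim L\leq2e+3-q+\binom{q+1}{2}\leq2e+13.$$
This is impossible for $e\geq1$.
\end{proof}

\section{Some examples}\label{sec:seven}

We complete the proof of Theorem A by realizing each bound. All the actions below are smooth. Any finite subgroup of a connected Lie group acting smoothly and effectively acts admissibly.

\begin{example}
For $\chi=0$, translations of $T^4$ give rank four at every prime. The group $S^1\times SO(3)\times SO(3)$ has $2$-rank five. It acts effectively on $S^1\times SO(3)=S^1\times\RP^3$, by rotation of the first factor and by left and right multiplication on the second.
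\end{example}

\begin{example}
The torus $T^2$ acts effectively on $S^4$, on $\CP^2$, and on the iterated blow-ups of $\CP^2$ at fixed points. This gives rank two at every prime, for every $\chi\geq2$. The actions of $SO(5)$ on $S^4$ and of $SO(3)\times SO(3)$ on $S^2\times S^2$ give $2$-rank four for $\chi=2$ and $\chi=4$.

Next, let $S^1$ rotate the first factor of $S^2\times\Sigma_g$, where $\Sigma_g$ is a surface of genus $g$. Blowing up $j$ fixed points gives $\chi=4-4g+j$. Thus rank one occurs at every prime, for every integer $\chi$.
\end{example}

It remains to treat $p=2$ when $\chi$ is negative or equal to $1$.

\begin{example}\label{ex:neg}
We construct admissible actions of $(\cy2)^3$ with any even $\chi\leq0$. Let $\Gamma$ be the group of pairs $(X,Y)$ of diagonal matrices in $O(3)$ with $\det X=\det Y$ and $Y_{33}=1$. It has order $16$, and acts on $S^2\times S^2$ preserving the orientation. The element $\iota=(-1,\operatorname{diag}(-1,1,1))\in\Gamma$ acts freely. Put
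$$N=(S^2\times S^2)/\la\iota\ra,\qquad G=\Gamma/\la\iota\ra\cong(\cy2)^3.$$
Since $\pi_1(N)=\cy2$ and $\chi(N)=2$, the homology groups of $N$ are $\bZ,\cy2,\cy2,0,\bZ$. The action of $G$ is therefore admissible. It fixes the six points $x_i^\pm=[e_i,\pm e_3]$, where $e_1,e_2,e_3$ is the standard basis of $\mathbb R^3$. The orientation-reversing isometry $\sigma=(1,\operatorname{diag}(1,1,-1))$ of $N$ commutes with $G$ and interchanges $x_i^+$ with $x_i^-$.

Remove small balls of equal radius about $x_1^+$ and $x_1^-$, and identify their boundaries by $\sigma$. We obtain an action of $G$ on $N_1\cong N\#(S^1\times S^3)$. The invariant sphere $\{e_1\}\times S^2$ becomes a torus. Its meridians, running from one pole to the other, close up to a family of parallel oriented loops which is preserved by $G$. The common class of these loops, together with the torsion subgroup, generates $H_1(N_1)=\bZ\oplus\cy2$. So $G$ acts trivially on $H_1(N_1)$. It acts trivially on $H_3(N_1)$ by duality, and on $H_2(N_1)=\cy2$.

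Now take $m\geq1$ copies of $N_1$. Use $\sigma$ to form their equivariant connected sum $N_m$, joining $x_2^+$ in each copy to $x_2^-$ in the next. In degrees $1$, $2$ and $3$, the homology of $N_m$ is the direct sum of that of the copies, as a $G$-module. Hence $G$ acts admissibly on $N_m$, and $\chi(N_m)=2-2m$.
\end{example}

\begin{example}
At a fixed point $x_3^+$ of $N_m$, the group $G$ of Example \ref{ex:neg} acts as the group of all diagonal matrices in $SO(4)$. The matrices $\operatorname{diag}(a,a,b,b)$, with $a,b=\pm1$, form a subgroup $(\cy2)^2$ acting complex linearly on $\mathbb C^2$. Blowing up this point gives an admissible action of $(\cy2)^2$ with $\chi=3-2m$. This covers every odd $\chi\leq1$, and finishes the proof of Theorem A.
\end{example}

Finally, none of the exceptions in Theorem B and Corollary C can be removed.

\begin{example}\label{ex:nofix}
The group $(\cy3)^2$ acts pseudofreely on $\CP^2$, and the diagonal subgroup $(\cy2)^2\subset SO(3)$ acts pseudofreely on $S^2\times S^2$ by acting on both factors (see \cite[\S1]{Ed}). These actions are admissible and have no fixed point.

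If $B$ is a closed non-orientable surface with orientation cover $\widetilde B$, divide $S^2\times\widetilde B$ by the product of the antipodal map and the deck transformation. The quotient is orientable, and $SO(3)$ acts on it through the first factor. The subgroup $(\cy2)^2$ has no fixed point, and the Euler characteristic $2\chi(B)$ takes every even value at most $2$.
\end{example}

\end{document}
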